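\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}

\begin{document}

\title{Reinforcement with Fading Memories:\\ A Short Proof from the Balance Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a model of Xu and Yun, an agent collects rewards that she forgets at rate $\mu$, and at rate $\beta$ she draws a new action with probability roughly proportional to the rewards she remembers from it. Xu and Yun determined her steady-state behavior as $\mu\to0$. She favors the best action overwhelmingly if $\beta\gg\mu$ and exploration is small, and only in proportion to its reward rate if $\beta\ll\mu$.

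We give a short proof of their theorems in full generality. It consists of two stationary identities, evaluated at the functions $1$, $x$ and $1/\max\{x,\alpha_0\}$, and one use of Jensen's inequality. It needs no fluid limit, stability analysis or interchange of limits, and it also yields rates of convergence.
\end{abstract}

\section{Introduction}

An agent who reinforces the actions that have paid off will, with luck, settle on the best one. Does she still do so if she forgets? \citet{XY} showed that the answer depends on how often she reconsiders her choice during the lifetime of a memory, and they found her limiting choice probabilities when this happens very often and when it happens very rarely. The formulae are simple, but their derivation is long. For frequent updates it constructs a fluid limit, proves that the limiting differential equation is globally stable, and transfers this to the stationary distributions. Rare updates need a separate analysis of an embedded chain. In this paper we obtain both sets of formulae directly from the balance equations.

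\paragraph{Preview of the argument.} The choice probabilities are coupled only through their common denominator, $Z$. When updates are frequent, dividing the balance equation of each action by that action's weight leaves a single shared unknown, $\E[1/Z]$. It turns out that $\E[Z]$ can be expressed through this unknown and the choice probabilities, and that the inequality $\E[Z]\,\E[1/Z]\ge1$ then allows only one answer. When updates are rare, one second-moment calculation suffices.

\subsection{The Model}

The actions are $\calK=\{1,\dots,K\}$, with reward rates $\lambda_1>\lambda_2\ge\dots\ge\lambda_K>0$. At time $t$ the agent uses action $C(t)$ and remembers $Q_k(t)$ rewards from action $k$. The pair $(Q(t),C(t))$ is a Markov chain on $\mathbb{Z}_+^K\times\calK$ with three kinds of transitions.
\begin{enumerate}
\item While $C=k$, the count $Q_k$ rises by one at rate $\lambda_k$.
\item Each count $Q_k$ falls by one at rate $\mu Q_k$.
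\item At the \emph{update rate} $\beta>0$, the action is redrawn. The new action is $k$ with probability $(Q_k\vee\alpha)/\sum_{i}(Q_i\vee\alpha)$, where $\alpha>0$ is the \emph{exploration parameter}.
\end{enumerate}

\subsection{Performance Metrics and Scaling Regime}

Fix $K$, the reward rates, and $\alpha_0>0$. The $m$th system, $(Q^m(\cdot),C^m(\cdot))$, has $\mu=1/m$, $\alpha=\alpha_0m$ and $\beta=\beta_m$. Its scaled reward process is $\overline Q^m(t)=Q^m(mt)/m$. The quantities of interest are the steady-state values
\[
c_k^m=\pb(C^m(\infty)=k),\qquad q_k^m=\E\big[\overline Q^m_k(\infty)\big],\qquad k\in\calK .
\]
Let $b_m=m\beta_m$, the mean number of updates in the lifetime of a reward. The regime is \emph{memory-abundant} if $b_m\to\infty$, and \emph{memory-deficient} if $b_m\to0$.

\subsection{Notation}

We write $\vee$ and $\wedge$ for maximum and minimum, $\|\cdot\|$ for the $L_1$ norm, $e_k$ for the $k$th unit vector, and $\ind(\cdot)$ for an indicator. Limits are taken as $m\to\infty$. Bounds written with $O(\cdot)$ hold for all large $m$, with constants that depend only on $K$, $\alpha_0$ and the reward rates.

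\section{Main Results}

The following are Theorems 2.1 and 2.2 of \citet{XY}, with the same hypotheses and conclusions. (We cite results by their numbers in the arXiv version.)

\begin{theorem}[Choice Probabilities]\label{thm:choice}
In both regimes, $c_k=\lim_m c^m_k$ exists for every $k\in\calK$.
\begin{enumerate}
\item \emph{(Memory-abundant regime)} If $b_m\to\infty$, then, with $\Lambda=\lambda_1\vee K\alpha_0$,
\[
c_1=1-\frac{(K-1)\alpha_0}{\Lambda},\qquad c_k=\frac{\alpha_0}{\Lambda},\quad k\ge2 .
\]
\item \emph{(Memory-deficient regime)} If $b_m\to0$, then, with $z_k=(\lambda_k\vee\alpha_0)+(K-1)\alpha_0$,
\[
c_k=\frac{z_k}{z_1+\dots+z_K},\quad k\in\calK .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Recallable Rewards]\label{thm:reward}
Every $\overline Q^m(\cdot)$ has a unique steady-state distribution. In both regimes, $q^m_k$ converges to $q_k=\lambda_kc_k$ for every $k\in\calK$.
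\end{theorem}

The constant $\Lambda$ merges two cases that Xu and Yun list separately. If $\alpha_0\le\lambda_1/K$, then $\Lambda=\lambda_1$, so that $q_1=\lambda_1-(K-1)\alpha_0$ and $q_k=\alpha_0\lambda_k/\lambda_1$ for $k\ge2$. If $\alpha_0>\lambda_1/K$, then $c_k=1/K$ and $q_k=\lambda_k/K$ for all $k$.

\section{Related Literature}

The model, which builds on the choice rule of \citet{Luce}, and both theorems are due to \citet{XY}. We know of no earlier proof other than theirs. Two objects below come from that proof. The total weight $Z$ is their potential function, although we never follow it along a trajectory. In the memory-deficient regime we keep their picture, in which the agent remembers only her current action, and we arrive at their limiting transition matrix (Propositions 6.3 and 6.4 there). What changes in that regime is how the picture is justified.

Setting the stationary drift of a test function to zero is a classical technique. \citet{KK} and \citet{BPT} used it to derive constraints on the moments of a queueing network. \citet{ES} showed that it can give asymptotically exact answers without a process limit. Our proof belongs to this tradition. Of our two identities, the first is a modulated form of the Poisson identity of \citet{Chen}, and the second plays the part of the corrector in the perturbed test function method \citep{Kushner}. Moment equations of this kind are familiar for infinite-server queues in a Markov environment \citep{OP}, as is the contrast between fast and slow switching \citep{BDM}. In those models the environment is autonomous, whereas here it responds to the queues.

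Stein's method gives steady-state error bounds for mean-field models \citep{Ying}, including models with a fast, fully coupled environment \citep{AG}. The latter result assumes smooth rates, a compact state space and a single scaling parameter, none of which holds here. It also takes exponential stability of the fluid equation as a hypothesis. The step we believe to be new is Section~\ref{sec:abundant}, where Jensen's inequality removes the need for any stability result.

\section{Proof Overview}

Section~\ref{sec:balance} derives two exact identities for a function $g$ of one reward count. The proof then consists of three substitutions.
\begin{enumerate}
\item The constant $g=1$ gives $q^m_k=\lambda_kc^m_k$, which reduces Theorem~\ref{thm:reward} to Theorem~\ref{thm:choice}.
\item The reciprocal weight $g(x)=1/(x\vee\alpha_0)$ settles the memory-abundant regime (Section~\ref{sec:abundant}).
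\item The linear function $g(x)=x$ settles the memory-deficient regime (Section~\ref{sec:deficient}).
\end{enumerate}

\section{Two Balance Identities}\label{sec:balance}

For $x\in\R_+^K$, let $p_k(x)=(x_k\vee\alpha_0)/\sum_i(x_i\vee\alpha_0)$. The chain $(Q^m(t)/m,\,C^m(t))$ has generator
\begin{align*}
\calL f(x,j)={}&\lambda_j\big[f(x+e_j/m,j)-f(x,j)\big]+\sum_i x_i\big[f(x-e_i/m,j)-f(x,j)\big]\\
&+\beta_m\sum_i p_i(x)\big[f(x,i)-f(x,j)\big].
\end{align*}
The next lemma is a routine comparison with an $M/M/\infty$ queue, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:stationary}
The chain has a unique stationary distribution and converges to it from every initial state. If $(X,C)$ has this distribution, then $X$ has finite moments of all orders, and $\E[\calL f(X,C)]=0$ for every $f$ of polynomial growth in $x$.
\end{lemma}

From now on $(X,C)$ is this stationary pair, with the index $m$ suppressed, and
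\[
I_k=\ind(C=k),\qquad Z=\sum_i(X_i\vee\alpha_0),\qquad P_k=p_k(X)=\frac{X_k\vee\alpha_0}{Z}.
\]

\begin{lemma}\label{lem:balance}
Let $g:\R\to\R$ be Lipschitz, and put $D^\pm g(x)=m[g(x\pm1/m)-g(x)]$. For every $k\in\calK$,
\begin{align}
\lambda_k\,\E[I_k\,g(X_k)]&=\E[X_k\,g(X_k-1/m)],\label{eq:A}\\
b_m\,\E[(I_k-P_k)\,g(X_k)]&=\E\big[I_k\big(\lambda_kD^+g(X_k)+X_kD^-g(X_k)\big)\big].\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stationary} twice. For Eq.~\eqref{eq:A}, take $f(x,j)=\sum_{0\le n<mx_k}g(n/m)$. An arrival to coordinate $k$ adds $g(x_k)$ to $f$, a departure from it subtracts $g(x_k-1/m)$, and no other transition changes $f$. For Eq.~\eqref{eq:B}, take $f(x,j)=m\,\ind(j=k)\,g(x_k)$. Updates contribute $b_m(P_k-I_k)g(X_k)$ to $\calL f(X,C)$, while arrivals and departures contribute the integrand on the right-hand side.
\end{proof}

Taking $g=1$ gives
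\begin{equation}\label{eq:little}
q_k^m=\E[X_k]=\lambda_kc^m_k\le\lambda_k,\qquad \E[P_k]=c^m_k .
\end{equation}
The first relation is Little's law. Together with Lemma~\ref{lem:stationary}, it shows that Theorem~\ref{thm:reward} follows from Theorem~\ref{thm:choice}.

\section{The Memory-Abundant Regime}\label{sec:abundant}

Suppose that $b_m\to\infty$, and let $\epsilon_m=1/m+1/b_m$. The unknowns we work with are
\[
s^m=\E[1/Z],\qquad d^m_k=c^m_k-\alpha_0s^m .
\]
Since $P_k\ge\alpha_0/Z$ and $\sum_kc_k^m=1$, Eq.~\eqref{eq:little} gives
\begin{equation}\label{eq:c1}
d^m_k\ge0,\qquad \sum_kd^m_k=1-K\alpha_0s^m .
\end{equation}
We first find two further constraints, and then show that they determine the limit.

\begin{lemma}\label{lem:constraints}
We have
\begin{gather}
\lambda_1s^m\le1+O(\epsilon_m),\label{eq:c2}\\
0\le s^m\,\E[Z]-1=-\sum_kd^m_k(1-\lambda_ks^m)+O(\epsilon_m).\label{eq:c3}
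\end{gather}
\end{lemma}

\begin{proof}
Let $g$ be $\ell$-Lipschitz. As $\E[X_k]\le\lambda_k$, Eqs.~\eqref{eq:A} and \eqref{eq:B} give, respectively,
\[
\big|\E[(X_k-\lambda_kI_k)g(X_k)]\big|\le\frac{\ell\lambda_k}{m},\qquad
\big|\E[(I_k-P_k)g(X_k)]\big|\le\frac{2\ell\lambda_k}{b_m}.
\]
Therefore
\begin{equation}\label{eq:avg}
\E[(X_k-\lambda_kP_k)\,g(X_k)]=O(\ell\epsilon_m).
\end{equation}
Take $g(x)=1/(x\vee\alpha_0)$, for which $\ell=\alpha_0^{-2}$. Then $X_kg(X_k)=(X_k\wedge\alpha_0)/\alpha_0$ and $P_kg(X_k)=1/Z$, so
\begin{equation}\label{eq:key}
\E[X_k\wedge\alpha_0]=\alpha_0\lambda_ks^m+O(\epsilon_m).
\end{equation}
The left-hand side is at most $\alpha_0$, which proves Eq.~\eqref{eq:c2}.

Next, $x\vee\alpha_0=\alpha_0+x-(x\wedge\alpha_0)$. By Eqs.~\eqref{eq:little} and \eqref{eq:key},
\[
\E[Z]=K\alpha_0+\sum_k\lambda_kd^m_k+O(\epsilon_m).
\]
Multiply by $s^m\le1/(K\alpha_0)$ and substitute $K\alpha_0s^m=1-\sum_kd^m_k$. This gives the equality in Eq.~\eqref{eq:c3}. The inequality there is Jensen's: $\E[1/Z]\ge1/\E[Z]$.
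\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}, first claim]
Let $(s,d)$ be any limit point of the bounded sequence $(s^m,d^m)$. By Eqs.~\eqref{eq:c1}--\eqref{eq:c3},
\[
d_k\ge0,\qquad\sum_kd_k=1-K\alpha_0s,\qquad\lambda_1s\le1,\qquad\sum_kd_k(1-\lambda_ks)\le0 .
\]
Each term of the last sum is non-negative, so each is zero. For $k\ge2$ we have $1-\lambda_ks\ge1-\lambda_k/\lambda_1>0$, and hence $d_k=0$. It follows that $d_1=1-K\alpha_0s$, and the term $k=1$ reads
\[
(1-K\alpha_0s)(1-\lambda_1s)=0 .
\]
Both factors are non-negative, so the smaller one, $1-\Lambda s$, vanishes. Thus every limit point has $s=1/\Lambda$ and $d_2=\dots=d_K=0$. We conclude that $c^m_k=\alpha_0s^m+d^m_k\to\alpha_0/\Lambda$ for $k\ge2$, and $c_1^m\to1-(K-1)\alpha_0/\Lambda$.
\end{proof}

\section{The Memory-Deficient Regime}\label{sec:deficient}

Suppose that $b_m\to0$, and let $\delta_m=\sqrt{1/m+b_m}$. We first show that $X$ is close to $\lambda_Ce_C$, the vector with coordinates $\lambda_kI_k$.

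\begin{lemma}\label{lem:collapse}
For every $k\in\calK$, $\E[(X_k-\lambda_kI_k)^2]\le\lambda_k/m+\lambda_k^2b_m$.
\end{lemma}

\begin{proof}
With $g(x)=x$, Eqs.~\eqref{eq:A} and \eqref{eq:B} become
\[
\E[X_k(X_k-\lambda_kI_k)]=\frac{\E[X_k]}{m},\qquad
\E[I_k(\lambda_k-X_k)]=b_m\E[(I_k-P_k)X_k]\le b_m\E[X_k].
\]
Add $\lambda_k$ times the second relation to the first. The left-hand sides sum to $\E[(X_k-\lambda_kI_k)^2]$, and $\E[X_k]\le\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}, second claim]
Lemma~\ref{lem:collapse} gives $\E\|X-\lambda_Ce_C\|=O(\delta_m)$. The function $p_k$ is Lipschitz, since it takes values in $[0,1]$ and is a ratio of Lipschitz functions whose denominator is at least $K\alpha_0$. By Eq.~\eqref{eq:little},
\[
c^m_k=\E[p_k(X)]=\sum_jc^m_j\,p_k(\lambda_je_j)+O(\delta_m).
\]
Here $p_k(\lambda_je_j)=\alpha_0/z_j+\ind(j=k)(1-K\alpha_0/z_k)$. Substituting and cancelling $c_k^m$, we obtain
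\[
c^m_k=z_kt_m+O(\delta_m),\qquad\text{where } t_m=\frac1K\sum_j\frac{c^m_j}{z_j}.
\]
Summing over $k$ gives $t_m=1/\sum_kz_k+O(\delta_m)$. Hence $c^m_k=z_k/\sum_jz_j+O(\delta_m)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:choice} and \ref{thm:reward}.

\section{Extensions}

The main theorems do not depend on this section. It records two further consequences of the same identities.

\subsection{Rates of Convergence}

\begin{proposition}
The errors $c^m_k-c_k$ and $q^m_k-q_k$ are $O(\delta_m)$ in the memory-deficient regime. In the memory-abundant regime they are $O(\epsilon_m)$ if $\alpha_0\ne\lambda_1/K$, and $O(\sqrt{\epsilon_m})$ if $\alpha_0=\lambda_1/K$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:little} it suffices to treat $c_k^m$, and Section~\ref{sec:deficient} has done so when $b_m\to0$. Suppose that $b_m\to\infty$, and let $u=1-K\alpha_0s^m\in[0,1]$ and $v=1-\lambda_1s^m$. Eqs.~\eqref{eq:c1}--\eqref{eq:c3} give
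\[
uv\ge-O(\epsilon_m),\qquad uv+s^m\sum_{k\ge2}(\lambda_1-\lambda_k)d^m_k\le O(\epsilon_m).
\]
Since $s^m\to1/\Lambda>0$, both $uv$ and $d^m_2,\dots,d^m_K$ are $O(\epsilon_m)$. One of $u$ and $v$ equals $1-\Lambda s^m$. The other has a positive limit if $\alpha_0\ne\lambda_1/K$, and is equal to it otherwise. So $1-\Lambda s^m$ is $O(\epsilon_m)$ in the first case and $O(\sqrt{\epsilon_m})$ in the second. Now use $c^m_k=\alpha_0s^m+d^m_k$ for $k\ge2$, and $\sum_kc_k^m=1$.
\end{proof}

\subsection{Concentration of the Rewards}

On the way to their main theorems, \citet[Theorem 5.4]{XY} show that $X_k\to q_k$ in $L^1$ in the memory-abundant regime. We recover this, in $L^2$, from the fact that Jensen's inequality is asymptotically tight.

\begin{proposition}
If $b_m\to\infty$, then $\E[(X_k-q_k)^2]\to0$ for every $k\in\calK$.
\end{proposition}

\begin{proof}
We showed in Section~\ref{sec:abundant} that the sum in Eq.~\eqref{eq:c3} tends to zero. Thus
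\[
\E\left[\frac{(s^mZ-1)^2}{s^mZ}\right]=s^m\,\E[Z]-1\to0,
\]
and so $Z\to\Lambda$ in probability. For $k\ge2$, the non-negative variable $P_k-\alpha_0/Z$ has mean $d^m_k\to0$. Hence $P_k\to c_k$ in probability for $k\ge2$, and then also for $k=1$. The convergence holds in $L^2$ because $0\le P_k\le1$. Finally, Eq.~\eqref{eq:avg} with $g(x)=x-q_k$ gives
\begin{align*}
\E[(X_k-q_k)^2]&=\lambda_k\E[(P_k-c_k)(X_k-q_k)]+O(\epsilon_m)\\
&\le\tfrac12\E[(X_k-q_k)^2]+\tfrac12\lambda_k^2\,\E[(P_k-c_k)^2]+O(\epsilon_m),
\end{align*}
and the claim follows on rearranging.
\end{proof}

\section{Discussion}

The proof explains the winner-takes-all effect as a complementary slackness condition. Every action imposes the constraint $\lambda_ks\le1$ on the same number $s$. An action can be chosen more often than the baseline $\alpha_0s$ only if its constraint is tight, and only the best action's constraint can be tight. If $K\alpha_0>\lambda_1$, even that one is slack, and the choice is uniform.

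Our argument concerns the steady state only. It does not reproduce the transient results that \citet{XY} use as intermediate steps, namely the finite-horizon fluid limit and the exponential convergence of fluid solutions. Like their theorems, it leaves open the regime in which $b_m$ tends to a positive constant. Lemma~\ref{lem:balance} still holds there, but neither side of Eq.~\eqref{eq:B} can be discarded.

\begin{thebibliography}{99}
\small

\bibitem[Allmeier and Gast(2023)]{AG}
Allmeier, S. and Gast, N. (2023). Bias and refinement of multiscale mean field models. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 7(1). arXiv:2211.11382.

\bibitem[Asmussen(2003)]{Asmussen}
Asmussen, S. (2003). \emph{Applied Probability and Queues}, 2nd edition. Springer.

\bibitem[Bertsimas et~al.(1994)]{BPT}
Bertsimas, D., Paschalidis, I.~Ch., and Tsitsiklis, J.~N. (1994). Optimization of multiclass queueing networks: polyhedral and nonlinear characterizations of achievable performance. \emph{Annals of Applied Probability}, 4:43--75.

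\bibitem[Blom et~al.(2014)]{BDM}
Blom, J., De~Turck, K., and Mandjes, M. (2014). Analysis of Markov-modulated infinite-server queues in the central-limit regime. arXiv:1402.5290.

\bibitem[Chen(1975)]{Chen}
Chen, L.~H.~Y. (1975). Poisson approximation for dependent trials. \emph{Annals of Probability}, 3:534--545.

\bibitem[Eryilmaz and Srikant(2012)]{ES}
Eryilmaz, A. and Srikant, R. (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Systems}, 72:311--359.

\bibitem[Kumar and Kumar(1994)]{KK}
Kumar, S. and Kumar, P.~R. (1994). Performance bounds for queueing networks and scheduling policies. \emph{IEEE Transactions on Automatic Control}, 39:1600--1611.

\bibitem[Kushner(1984)]{Kushner}
Kushner, H.~J. (1984). \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press.

\bibitem[Luce(1959)]{Luce}
Luce, R.~D. (1959). \emph{Individual Choice Behavior: A Theoretical Analysis}. Wiley.

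\bibitem[O'Cinneide and Purdue(1986)]{OP}
O'Cinneide, C.~A. and Purdue, P. (1986). The $M/M/\infty$ queue in a random environment. \emph{Journal of Applied Probability}, 23:175--184.

\bibitem[Xu and Yun(2020)]{XY}
Xu, K. and Yun, S.-Y. (2020). Reinforcement with fading memories. \emph{Mathematics of Operations Research}, 45:1258--1288. arXiv:1907.12227.

\bibitem[Ying(2015)]{Ying}
Ying, L. (2015). On the rate of convergence of mean-field models: Stein's method meets the perturbation theory. arXiv:1510.00761.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:stationary}}\label{app}

We use the standard dichotomy for an irreducible, non-explosive Markov chain on a countable space \citep[Section II.4]{Asmussen}. Either the probability of every finite set tends to zero as $t\to\infty$, or the chain converges from every initial state to a unique stationary distribution, which solves the balance equations.

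Generate candidate rewards by a Poisson process of rate $\lambda_1$, each with an independent exponential lifespan of mean $m$. When the current action is $k$, accept a candidate with probability $\lambda_k/\lambda_1$ and credit it to $k$. This constructs the chain, with finitely many jumps in every bounded time interval. It also gives $\|Q^m(t)\|\le U(t)$, where $U(t)$ counts all unexpired candidates and initial rewards. The process $U(\cdot)$ is an $M/M/\infty$ queue, so its law converges to the Poisson law with mean $m\lambda_1$.

The chain is irreducible: any reward can expire, any action can be drawn at an update because $\alpha_0>0$, and the current action can always earn a reward. The bound by $U(t)$ excludes the first alternative of the dichotomy. Hence the chain converges to a unique stationary distribution $\pi$. Under $\pi$, the total $m\|X\|$ is stochastically dominated by a Poisson variable, so all moments of $X$ are finite.

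Finally, write the balance equations as $\sum_y\pi(y)r(y,y')=0$, where $r$ is the rate matrix. Multiply by $f(y')$ and sum over $y'$. The double sum converges absolutely, since jumps are bounded, the total jump rate from $(x,j)$ is at most $\lambda_1+\|x\|+\beta_m$, and $f$ has polynomial growth. Exchanging the two sums gives $\E[\calL f(X,C)]=0$. \qed

\end{document}
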